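\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Compositions on Triebel-Lizorkin spaces]{Bounded compositions on scaling invariant Triebel-Lizorkin spaces via hyperbolic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Borel maps between complete Ahlfors regular metric spaces that induce bounded composition operators on the scaling invariant Triebel-Lizorkin spaces with $0<s<1$, $p>1$ and $0<q\le\infty$. Apart from the constants, they are the boundary values of those Lipschitz maps of bounded multiplicity between hyperbolic fillings which, if $q\neq p$, satisfy a Carleson condition. No injectivity, continuity, connectedness or Poincar\'e inequality is assumed. In particular, a homeomorphism induces an isomorphism if and only if it is quasisymmetric and, in case $q\ne p$, its pullback measure belongs to $A_\infty$.
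\end{abstract}

\maketitle

\section{Introduction}

Among the homogeneous Triebel-Lizorkin spaces $\dot F^s_{p,q}(\R^d)$, those with $sp=d$ are singled out by a norm that is unchanged under dilations. They include the Sobolev space $\dot W^{1,d}(\R^d)$ for $d\geq2$, and one would like to know which changes of variables preserve them. The same question arises on a $Q$-Ahlfors regular metric space $Z$ for the spaces $\dot M^s_{Q/s,q}(Z)$ of Koskela, Yang and Zhou \cite{KYZ}.

Quasisymmetric invariance of these spaces was established in \cite{KYZ}, and Bonk, Saksman and Soto \cite{BSS} found a short proof based on hyperbolic fillings. According to \cite[Theorem 5.2]{BSS}, a quasisymmetric map $\varphi\colon Z\to Z'$ between $Q$-regular spaces induces a bounded operator $f\mapsto f\circ\varphi$ if $Q>1$, $0<s\le1$, $q>Q/(Q+s)$, and $Z$ is complete and supports a weak $(1,Q)$-Poincar\'e inequality. In the diagonal case $q=Q/s$ the Poincar\'e inequality is not needed \cite{BP}. Converse results for homeomorphisms are known in Euclidean spaces \cite{V,BdS,KKSS}, for linearly locally connected targets (\cite{KKSS} and \cite[Proposition 5.3]{BSS}), and for isomorphisms of the diagonal spaces on compact spaces subject to further assumptions \cite{B}. Non-injective maps of the line are studied in \cite{Bd}.

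In this paper we give a necessary and sufficient condition that applies to arbitrary maps. Let $Z$ and $Z'$ be complete Ahlfors regular spaces of dimensions $Q$ and $Q'$, with hyperbolic fillings $X$ and $X'$. Let $0<s,s'<1$, $p=Q/s=Q'/s'>1$ and $0<q\le\infty$. Our main result, Theorem \ref{th:main}, states that a Borel map $\varphi\colon Z\to Z'$, not almost everywhere constant, satisfies
\[
 \|f\circ\varphi\|_{\dot M^s_{p,q}(Z)}\lesssim\|f\|_{\dot M^{s'}_{p,q}(Z')}\quad\text{for all continuous }f
\]
if and only if it is the boundary map of a Lipschitz map $\Phi\colon X\to X'$ of bounded multiplicity such that
\[
\begin{cases}
 [\Phi(S)]\lesssim[S]\ \text{ for all }S\subset X,&\text{if }q>p,\\
 [\Phi^{-1}(T)]\lesssim[T]\ \text{ for all }T\subset X',&\text{if }q<p.
\end{cases}
\]
Here $[S]$ is the Carleson packing constant of the family of balls $S$. Thus the answer depends on the indices only through the sign of $q-p$. The condition $p>1$ is automatic when $Q\geq1$, and it cannot be omitted.

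For a quasisymmetric map, each of the two Carleson conditions says that the pullback measure belongs to $A_\infty$. This gives the sharp form of the invariance theorem (Theorem \ref{th:qs}): such a map induces a bounded operator if and only if $q=p$ or its pullback measure is in $A_\infty$. Sufficiency in the range $q>Q/(Q+s)$ is implicit in \cite{BSS}, where the Poincar\'e inequality serves to produce a reverse H\"older inequality. Necessity shows that, in every dimension, the Poincar\'e inequality cannot simply be dropped. We also prove that no other homeomorphisms induce isomorphisms, even if the spaces are disconnected (Theorem \ref{th:homeo}). Both results include the Haj\l asz-Sobolev spaces, that is, the case $s=1$, $q=\infty$. At this endpoint our result for general maps is incomplete; see Remark \ref{re:main}.

The main task is to construct $\Phi$ when nothing is known about the regularity of $\varphi$. We assign to a ball $B\subset Z$ a smallest ball of $Z'$ that captures half of the image of the measure on $B$. Since points have zero capacity, the image measure can neither escape from this ball nor concentrate inside it. Sums of bump functions with random signs then transfer the boundedness of the composition operator to the sequence spaces on the fillings. Two-set density conditions like \eqref{eq:twoset} below occur in Gotoh's work on BMO \cite{Go}, and Wen and Zhou \cite{WZ} use quantiles of a homeomorphism on balls in that context. The $A_\infty$ criterion parallels the theorem of Jones \cite{J} on $BMO(\R)$.

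Section \ref{se:def} collects the definitions and the estimates that link functions on $Z$ with sequences on $X$. Section \ref{se:seq} treats compositions on the sequence spaces. The characterization is proved in Section \ref{se:main}. It is applied to quasisymmetric maps in Section \ref{se:qs} and to general homeomorphisms in Section \ref{se:homeo}.

We close with some notation. Balls are open, and $\kappa B$ is the ball concentric with $B$ whose radius is $\kappa$ times as large. A sequence of balls \emph{shrinks to} $\xi$ if the radii tend to $0$ and the centers to $\xi$. Functions are real-valued, which is no loss of generality. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions, balls and vertices involved, and $a\approx b$ if $a\lesssim b\lesssim a$.

\section{Definitions and basic results}\label{se:def}

Throughout, $(Z,d,\mu)$ and $(Z',d',\mu')$ are complete metric measure spaces with more than one point, Ahlfors regular of dimensions $Q>0$ and $Q'>0$. A bounded space is rescaled to have diameter $1/4$. Thus $\mu(B(\xi,r))\approx r^Q$ and $\diam B(\xi,r)\approx r$ for all $r>0$ in the unbounded case, and for $0<r\le1$ in the bounded case. The indices always satisfy
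\[
 0<s,s'\le1,\qquad p=Q/s=Q'/s',\qquad 0<q\le\infty .
\]
We state definitions for $Z$; primes denote the corresponding objects for $Z'$.

We use the filling of \cite{BP,BSS}. For each $n\in\mathbb Z$ (each $n\ge0$ if $Z$ is bounded) choose a maximal $2^{-n-1}$-separated set $\{\xi_x\}_{x\in X_n}$, and let $X=\bigsqcup_nX_n$. For $x\in X_n$ put
\[
 |x|=n,\quad r_x=2^{-n},\quad B(x)=B(\xi_x,r_x),\quad\mu_x=\mu(B(x)),\quad\chi_x=\chi_{B(x)}.
\]
The balls $\frac12B(x)$, $x\in X_n$, cover $Z$. Distinct vertices are neighbors, $x\sim y$, if $||x|-|y||\le1$ and $B(x)\cap B(y)\ne\emptyset$. This graph has bounded valency. Its path distance $d_X(x,y)$ is bounded if and only if $r_x\approx r_y$ and $d(\xi_x,\xi_y)\lesssim r_x$, quantitatively. For each $x$ we fix $x^*$ with $|x|-4\le|x^*|\le|x|$ whose ball contains $B(x)$ and the balls of all neighbors of $x$. The cone at $\xi$ is $\Gamma_\xi=\{x:\xi\in B(x)\}$. For $u\colon X\to\R$ we set
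\[
 |du|(x)=\max_{y\sim x}|u(y)-u(x)|,\qquad \Tr u(\xi)=\lim_{x\in\Gamma_\xi,\,|x|\to\infty}u(x),
\]
whenever the limit exists.

\begin{definition}
The sequence space $\J=\J^s_{p,q}(X)$ is defined by the quasi-norm
\[
 \|u\|_\J=\Big\|\,\big\|\big(r_x^{-s}u(x)\chi_x\big)_{x\in X}\big\|_{\ell^q}\Big\|_{L^p(\mu)} .
\]
The Triebel-Lizorkin space $\F=\dot M^s_{p,q}(Z)$ consists of the measurable functions $f$ for which $\|f\|_\F=\inf\|(g_k)\|_{L^p(\ell^q)}$ is finite. The infimum is over the sequences $(g_k)_{k\in\mathbb Z}$ of nonnegative measurable functions such that, for $\xi,\zeta$ outside a null set,
\[
 |f(\xi)-f(\zeta)|\le d(\xi,\zeta)^s\big(g_k(\xi)+g_k(\zeta)\big)\quad\text{if }2^{-k-1}\le d(\xi,\zeta)<2^{-k}.
\]
We write $\J'=\J^{s'}_{p,q}(X')$ and $\F'=\dot M^{s'}_{p,q}(Z')$.
\end{definition}

For $q>Q/(Q+s)$, $\F$ is the space $\dot\F^s_{p,q}(Z)$ of \cite{BSS}, by Proposition 3.1 there. If moreover $s<1$ and $Z=\R^d$, it is the classical space \cite{KYZ}. Note that $r_x^{-s}\approx\mu_x^{-1/p}$, so that $\J=\ell^p(X)$ when $q=p$.

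\begin{lemma}\label{le:J}
\textup{(i)} If $E_x\subset\kappa B(x)$ and $\mu(E_x)\ge\delta\mu_x$ for all $x$, then replacing $\chi_x$ by $\chi_{E_x}$ gives an equivalent quasi-norm on $\J$, with constants depending on $\kappa$ and $\delta$.

\textup{(ii)} For each $L$, the map $u\mapsto\max_{d_X(y,\cdot)\le L}|u(y)|$ is bounded on $\J$.

\textup{(iii)} $\|\chi_A\|_\J^p\approx\#A$ for all $A\subset X$.
\end{lemma}

\begin{proof}
Each of $\chi_x$ and $\chi_{E_x}$ is dominated by a multiple of the Hardy-Littlewood maximal function of the other. Hence (i) follows from the Fefferman-Stein inequality on $L^{p/\rho}(\ell^{q/\rho})$ with $\rho<\min(p,q)$ \cite[Theorem 1.2]{GLY}. Only the doubling property of $\mu$ is used here. Part (ii) follows from (i) and the bounded valency. For (iii), a cone has boundedly many vertices on each level, so summing geometric series gives
\[
 \big\|(r_x^{-s})_{x\in A\cap\Gamma_\xi}\big\|_{\ell^q}^p\approx\sup_{x\in A\cap\Gamma_\xi}r_x^{-Q}\approx\sum_{x\in A}r_x^{-Q}\chi_x(\xi).
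\]
Now integrate.
\end{proof}

To reach all $q>0$ we use medians rather than averages. Let $m_f(x)$ be a median of $f$ on $B(x)$. Let $\PP_x$ be the normalized measure $\mu\times\mu$ on $B(x)\times B(x)$, and for $0<\alpha<1$ put
\[
 \omega^\alpha_f(x)=\sup\big\{t\ge0:\PP_x\big(|f(\xi)-f(\zeta)|\ge t\big)\ge\alpha\big\}.
\]
A \emph{$\kappa$-bump on $x$} is a $\kappa/r_x$-Lipschitz function that is bounded by $\kappa$ and vanishes outside $\kappa B(x)$. The next proposition is a variant of estimates in \cite{BSS,GKZ}.

\begin{proposition}\label{pr:basic}
\textup{(i)} $\|\omega^\alpha_f\|_\J\le C_\alpha\|f\|_\F$ and $\|dm_f\|_\J\lesssim\|f\|_\F$.

\textup{(ii)} If $|du|\in\J$, then $\Tr u$ exists almost everywhere and $\|\Tr u\|_\F\lesssim\|du\|_\J$.

\textup{(iii)} Let $f=\sum_xc(x)\psi_x$ be a finite sum of multiples of $\kappa$-bumps $\psi_x$ on $x$. If $s<1$, then $\|f\|_\F\le C_\kappa\|c\|_\J$. If $s=1$ and $q=\infty$, then $\|f\|_\F\le C_\kappa\|c\|_{\J^1_{p,1}(X)}$.
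\end{proposition}

\begin{proof}
(i) Choose $K$ so that $\PP_x(d(\xi,\zeta)<2^{-K}r_x)\le\alpha/2$ for all $x$. Let $(g_k)$ be admissible for $f$, and put $G_n=\max_{n-1\le k\le n+K}g_k$. If $x\in X_n$, then
\[
 \tfrac12\omega^\alpha_f(x)\le(2r_x)^s\big(G_n(\xi)+G_n(\zeta)\big)
\]
with $\PP_x$-probability at least $\alpha/2$. Hence $r_x^{-s}\omega_f^\alpha(x)\le8G_n$ on a set $E_x\subset B(x)$ with $\mu(E_x)\ge\alpha\mu_x/4$. Lemma \ref{le:J}(i) gives the first estimate.

If $y\sim x$ and, say, $m_f(x)\ge m_f(y)$, then $f\ge m_f(x)$ on half of $B(x)$ and $f\le m_f(y)$ on half of $B(y)$. So $|dm_f|(x)\le\omega_f^\alpha(x^*)$ for a fixed $\alpha$, and Lemma \ref{le:J}(ii) gives the second estimate.

(ii) Let $H_n(\xi)=\max_{x\in\Gamma_\xi\cap X_n}|du|(x)$, so that $\|(2^{ns}H_n)\|_{L^p(\ell^q)}\le\|du\|_\J$. Then $\sum_{n\ge0}H_n(\xi)<\infty$ for almost every $\xi$. At such points the trace exists, and
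\begin{equation}\label{eq:telescope}
 |\Tr u(\xi)-u(x)|\le\sum_{n\ge|x|}H_n(\xi)\qquad\text{for }x\in\Gamma_\xi .
\end{equation}
Two points at distance in $[2^{-k-1},2^{-k})$ lie in a common ball of level $k-1$. Hence $g_k=2^{(k+1)s}\sum_{n\ge k-1}H_n$ is admissible for $\Tr u$. Convolution with an exponentially decaying sequence is bounded on $\ell^q$ for every $q>0$, and the claim follows.

(iii) Put $A_n=\sum_{x\in X_n}r_x^{-s}|c(x)|\chi_{\kappa B(x)}$. A constant multiple of
\[
 g_k=\sum_n2^{(k-n)s}\min(1,2^{n-k})A_n
\]
is admissible for $f$. The kernel decays exponentially if $s<1$, and it is bounded if $s=1$. Apply Lemma \ref{le:J}(i).
\end{proof}

\begin{corollary}\label{co:cutoff}
Suppose that $s<1$ or $q=\infty$. For $\xi\in Z$, $r>0$ and an integer $N\ge1$ there is a Lipschitz function $f$ with $f=1$ on $B(\xi,r)$, $f=0$ outside $B(\xi,2^Nr)$, and $\|f\|_\F\lesssim N^{1/p-1}$.
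\end{corollary}

\begin{proof}
If $B(\xi,2^Nr)=Z$, take $f=1$. Otherwise let $f$ be the average of the functions $\min\big(1,(2-2^{1-j}d(\cdot,\xi)/r)_+\big)$, $1\le j\le N$. These are bumps on $N$ distinct vertices, so Proposition \ref{pr:basic}(iii) and Lemma \ref{le:J}(iii) apply.
\end{proof}

\section{Compositions on the sequence spaces}\label{se:seq}

The \emph{Carleson constant} of $w\colon X\to[0,\infty)$ is
\[
 [w]=[w]_\mu=\sup_B\frac1{\mu(B)}\sum_{B(x)\subset B}w(x)\mu_x,
\]
where $B$ runs over all balls of $Z$. For $S\subset X$ we write $[S]=[\chi_S]$.

\begin{definition}
A map $\Phi\colon X\to X'$ satisfies the \emph{Carleson condition for $(p,q)$} if $q=p$, or if there is a constant $K$ such that
\begin{align}
 [\Phi(S)]&\le K[S]\quad\text{for all }S\subset X,&&\text{in case }q>p,\tag{$C_+$}\\
 [\Phi^{-1}(T)]&\le K[T]\quad\text{for all }T\subset X',&&\text{in case }q<p.\tag{$C_-$}
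\end{align}
It has \emph{bounded multiplicity} if $\sup_y\#\Phi^{-1}(y)<\infty$.
\end{definition}

We shall show that these conditions characterize the boundedness of $u\mapsto u\circ\Phi$. For rearrangements of the Haar system, results of this type are due to M\"uller \cite{M} and to Geiss, M\"uller and Pillwein \cite{GMP}. The next three lemmas are versions of known duality and factorization arguments \cite{FJ,CV}. They hold for every doubling measure $\mu$ on $Z$.

\begin{lemma}\label{le:sets}
If $[w]\le1$, there are sets $E_x\subset B(x)$ with $\mu(E_x)\ge\mu_x/2$ and $\sum_xw(x)\chi_{E_x}\lesssim1$.
\end{lemma}

\begin{proof}
Let $W_n=\sum_{|y|\ge n}w(y)\chi_y$. Then $\int_{B(x)}W_{|x|}\,d\mu\le\mu(3B(x))\le C\mu_x$. Take $E_x=B(x)\cap\{W_{|x|}\le2C\}$. If $\xi\in E_x$, then $\sum_{|y|\ge|x|}w(y)\chi_{E_y}(\xi)\le2C$. As this holds for every such $x$, the full sum at $\xi$ is at most $2C$.
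\end{proof}

For $a\colon X\to[0,\infty)$ and $0<t\le\infty$ put
\[
 G_t=\big\|\big(a(x)\chi_x/\mu_x\big)_{x\in X}\big\|_{\ell^t},\qquad N_t(a)=\int_ZG_t\,d\mu,\qquad\gamma=1-\frac1t .
\]
In the Ahlfors regular case, $\|u\|_\J^p\approx N_{q/p}(|u|^p)$.

\begin{lemma}\label{le:formula}
Let $a$ have finite support. With sums taken over this support,
\[
 N_t(a)\approx\sup_{[w]\le1}\sum a\,w^\gamma\quad\text{if }t>1,\qquad N_t(a)\approx\inf_{[w]\le1}\sum a\,w^\gamma\quad\text{if }t<1 .
\]
\end{lemma}

\begin{proof}
Let $[w]\le1$, and take $E_x$ from Lemma \ref{le:sets}. If $t>1$, H\"older's inequality gives
\[
 \sum aw^\gamma\le2\int\sum_x\frac{a(x)}{\mu_x}w(x)^\gamma\chi_{E_x}\,d\mu\le2\int G_t\Big(\sum_xw(x)\chi_{E_x}\Big)^\gamma d\mu\lesssim N_t(a).
\]
If $t<1$, it gives
\[
 \sum_x\Big(\frac{a(x)}{\mu_x}\Big)^t\chi_{E_x}\le\Big(\sum_x\frac{a(x)w(x)^\gamma}{\mu_x}\chi_x\Big)^t\Big(\sum_xw(x)\chi_{E_x}\Big)^{1-t},
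\]
and so $N_t(a)\lesssim\sum aw^\gamma$ by Lemma \ref{le:J}(i).

For the opposite estimates, let $h_x=(a(x)\chi_x/(\mu_xG_t))^t$, with $0/0=0$. If $t=\infty$, let the $h_x$ instead be the characteristic functions of a partition of $\{G_\infty>0\}$ according to a vertex at which the maximum is attained. Put $w(x)=\mu_x^{-1}\int h_x\,d\mu$. Since $\sum_xh_x\le1$, we have $[w]\le1$. Moreover,
\[
 N_t(a)=\sum_x\int G_th_x\,d\mu=\sum_x\frac{a(x)}{\mu_x}\int_{B(x)}h_x^\gamma\,d\mu .
\]
By Jensen's inequality this is at most $\sum aw^\gamma$ if $0<\gamma\le1$, and at least $\sum aw^\gamma$ if $\gamma<0$.
\end{proof}

\begin{lemma}\label{le:sparse}
For all $a,w\colon X\to[0,\infty)$,
\[
 \sum aw\lesssim[w]\,N_\infty(a)\qquad\text{and}\qquad N_\infty(a)\lesssim\sup_{[S]\le2}\sum_{x\in S}a(x).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $a$ has finite support. The first estimate is then part of Lemma \ref{le:formula}.

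For $R>1$, the set $\Omega_k=\{G_\infty>R^k\}$ is the union of the balls $B(x)$ with $a(x)>R^k\mu_x$. Choose a disjoint subfamily $V_k$ of these balls with $\mu(\Omega_k)\le C_0\sum_{x\in V_k}\mu_x$, where $C_0$ depends only on the doubling constant. Let $S_k$ consist of the $x\in V_k$ with $\mu(B(x)\setminus\Omega_{k+1})\ge\mu_x/2$. The sets $B(x)\setminus\Omega_{k+1}$ with $x\in S_k$, $k\in\mathbb Z$, are pairwise disjoint, and no vertex belongs to two of the sets $S_k$. Thus $S=\bigcup_kS_k$ has $[S]\le2$, and
\[
 \sum_kR^k\mu(\Omega_k)\le C_0\sum_{x\in S}a(x)+2C_0\sum_kR^k\mu(\Omega_{k+1}).
\]
Take $R=4C_0$ and absorb the last sum. The left-hand side is comparable to $N_\infty(a)$.
\end{proof}

\begin{proposition}\label{pr:seq}
A map $\Phi\colon X\to X'$ satisfies $\|u\circ\Phi\|_\J\lesssim\|u\|_{\J'}$ for all $u$ if and only if it has bounded multiplicity and satisfies the Carleson condition for $(p,q)$.
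\end{proposition}

\begin{proof}
Bounded multiplicity is necessary by Lemma \ref{le:J}(iii), so we assume it from now on. The case $q=p$ is clear. With $t=q/p$, the inequality in question means that
\begin{equation}\label{eq:Nt}
 N_t(a\circ\Phi)\lesssim N_t(a)\quad\text{for all finitely supported }a\ge0\text{ on }X'.
\end{equation}
For $b$ on $X$ we write $\Phi_*b(y)=\sum_{\Phi(x)=y}b(x)$.

\emph{The case $t>1$.} Assume $(C_+)$, and let $[w]\le1$ on $X$. Given a ball $B'\subset Z'$, put $b(x)=\mu'_{\Phi(x)}$ if $B(\Phi(x))\subset B'$ and $b(x)=0$ otherwise. By Lemma \ref{le:sparse} and $(C_+)$,
\[
 \sum_{B(y)\subset B'}\Phi_*w(y)\mu'_y=\sum bw\lesssim\sup_{[S]\le2}\sum_Sb\lesssim\mu'(B').
\]
Thus $[\Phi_*w]\lesssim1$. Hence $\sum(a\circ\Phi)w^\gamma\lesssim\sum a(\Phi_*w)^\gamma\lesssim N_t(a)$, and Lemma \ref{le:formula} yields \eqref{eq:Nt}.

Conversely, assume \eqref{eq:Nt}. Let $T_0\subset\Phi(S)$ be a finite set of vertices whose balls lie in a ball $B'$. Put $a(y)=\mu'_y\chi_{T_0}(y)$ and $\Sigma=\sum a$. Lemma \ref{le:formula} with $w=\chi_S/[S]$ and H\"older's inequality give
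\[
 \Sigma\le\sum_Sa\circ\Phi\lesssim[S]^\gamma N_t(a)\le[S]^\gamma\,\Sigma^{1/t}\mu'(B')^\gamma .
\]
So $\Sigma\lesssim[S]\mu'(B')$, which is $(C_+)$.

\emph{The case $t<1$.} Assume $(C_-)$, and let $[w]\le1$ on $X'$. Given a ball $B\subset Z$, put $b(x)=\mu_x$ if $B(x)\subset B$ and $b(x)=0$ otherwise. Then
\[
 \sum_{B(x)\subset B}w(\Phi(x))\mu_x=\sum w\,\Phi_*b\lesssim\sup_{[T]\le2}\sum_{\Phi^{-1}(T)}b\lesssim\mu(B).
\]
Thus $[w\circ\Phi]\lesssim1$. Hence $N_t(a\circ\Phi)\lesssim\sum(a\circ\Phi)(w\circ\Phi)^\gamma\lesssim\sum aw^\gamma$, and taking the infimum over $w$ yields \eqref{eq:Nt}.

Conversely, assume \eqref{eq:Nt}. Let $S_0\subset\Phi^{-1}(T)$ be a finite set of vertices whose balls lie in a ball $B$. Put $b(x)=\mu_x\chi_{S_0}(x)$, $\Sigma=\sum b$ and $a=\Phi_*b$. Since $b\le a\circ\Phi$, Jensen's inequality and Lemma \ref{le:formula} with $w=\chi_T/[T]$ give
\[
 \Sigma^{1/t}\mu(B)^\gamma\le N_t(b)\lesssim N_t(a)\lesssim[T]^{-\gamma}\Sigma .
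\]
As $-\gamma=1/t-1>0$, we get $\Sigma\lesssim[T]\mu(B)$, which is $(C_-)$.
\end{proof}

\section{Characterization of bounded compositions}\label{se:main}

Let $\varphi\colon Z\to Z'$ be a Borel map. As in \cite{KKSS}, we say that $\varphi$ \emph{induces a bounded composition operator} if
\[
 \|f\circ\varphi\|_\F\lesssim\|f\|_{\F'}\quad\text{for all continuous }f\in\F'.
\]
Continuity is required because $\varphi$ may send a set of positive measure into a null set. When this inequality is a hypothesis, we use it only for Lipschitz functions with bounded support.

\begin{definition}
A map $\Phi\colon X\to X'$ is \emph{regular} if it is Lipschitz for the path metrics and has bounded multiplicity (the term is from \cite{BST}). It has \emph{boundary map} $\varphi$ if, for almost every $\xi\in Z$, the balls $B(\Phi(x))$ shrink to $\varphi(\xi)$ as $x\in\Gamma_\xi$ and $|x|\to\infty$.
\end{definition}

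Let $\sigma_x$ be the probability measure $\sigma_x(A)=\mu(B(x)\cap\varphi^{-1}(A))/\mu_x$ on $Z'$. We call $\Phi$ \emph{adapted} to $\varphi$ if for every $\alpha>0$ there is $\Lambda\geq1$ such that
\begin{equation}\label{eq:adapted}
 \sigma_x\big(Z'\setminus\Lambda B(\Phi(x))\big)\le\alpha\quad\text{and}\quad\sigma_x\big(B(\eta,r_{\Phi(x)}/\Lambda)\big)\le\alpha
\end{equation}
for all $x\in X$ and $\eta\in Z'$. In that case, with $\PP_x$-probability at least $1-3\alpha$, a pair $(\xi,\zeta)$ is \emph{good for $x$} in the sense that
\begin{equation}\label{eq:good}
 \varphi(\xi),\varphi(\zeta)\in\Lambda B(\Phi(x))\quad\text{and}\quad d'(\varphi(\xi),\varphi(\zeta))\ge r_{\Phi(x)}/\Lambda .
\end{equation}

\begin{lemma}\label{le:adapted}
An adapted map is Lipschitz. Two maps adapted to the same $\varphi$ are at bounded distance from each other.
\end{lemma}

\begin{proof}
If \eqref{eq:good} holds, then $r_{\Phi(x)}\approx d'(\varphi(\xi),\varphi(\zeta))$ and $d'(\xi_{\Phi(x)},\varphi(\xi))\lesssim r_{\Phi(x)}$. So a good pair determines $\Phi(x)$ up to bounded distance. This proves the second claim, because two adapted maps have a common good pair for each $x$ when $\alpha<1/6$.

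If $y=x$ or $y\sim x$, then $\PP_y\le C\PP_{x^*}$. For $\alpha$ small, some pair is therefore good for both $y$ and $x^*$. Hence $\Phi(y)$ is within bounded distance of $\Phi(x^*)$, and the first claim follows.
\end{proof}

\begin{proposition}\label{pr:extension}
Suppose that $p>1$, and that $s'<1$ or $q=\infty$. Let $\varphi$ induce a bounded composition operator and not be almost everywhere constant. Define $\Phi(x)$ to be a vertex $y\in X'$ of maximal level with $\sigma_x(B(y))\ge1/2$. Then $\Phi$ is well defined, is adapted to $\varphi$, and has boundary map $\varphi$. If $\varphi$ is continuous, then $B(\Phi(x))$ shrinks to $\varphi(\xi)$ whenever $B(x)$ shrinks to $\xi$.
\end{proposition}

\begin{proof}
We first show that for each $\alpha>0$ there is $\Lambda$ such that
\begin{equation}\label{eq:twoset}
 \min\big\{\sigma_x(B(\eta,r)),\,\sigma_x(Z'\setminus B(\eta,\Lambda r))\big\}<\alpha\quad\text{for all }x,\ \eta,\ r .
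\end{equation}
Suppose that both measures are at least $\alpha$ for $\Lambda=2^N$, and let $f$ be the function on $Z'$ given by Corollary \ref{co:cutoff}. Then $\omega^{\alpha^2}_{f\circ\varphi}(x)\ge1$. By Proposition \ref{pr:basic}(i),
\[
 1\le C_\alpha\|f\circ\varphi\|_\F\lesssim C_\alpha N^{1/p-1}.
\]
Since $p>1$, this bounds $N$ and proves \eqref{eq:twoset}.

Next, no $\sigma_x$ has an atom. Indeed, suppose that $\mu(\varphi^{-1}(\eta))>0$. As $\varphi$ is not almost everywhere constant, there are $x$ and $R>0$ with $\sigma_x(\{\eta\})>0$ and $\sigma_x(Z'\setminus B(\eta,R))>0$. This contradicts \eqref{eq:twoset} with $r=R/\Lambda$. Consequently the diagonal is null for $\sigma_x\times\sigma_x$, so all sufficiently small balls have $\sigma_x$-measure less than $1/2$. Large balls have measure close to $1$. Thus $\Phi(x)$ exists.

Let $\alpha\le1/2$. The first inequality in \eqref{eq:adapted} follows from \eqref{eq:twoset} applied to $B(\Phi(x))$. Every ball of radius $r_{\Phi(x)}/4$ lies in the ball of a vertex of level $|\Phi(x)|+1$, so its complement has $\sigma_x$-measure greater than $1/2$. Hence \eqref{eq:twoset} also gives the second inequality, with $4\Lambda$ in place of $\Lambda$.

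Finally, if $\sigma_x(B(\eta,\delta))>1/2$ and $\delta$ is small, then $r_{\Phi(x)}\le4\delta$ and $B(\Phi(x))$ meets $B(\eta,\delta)$. By the Lebesgue density theorem, $\varphi$ is approximately continuous at almost every $\xi$. At such a point, $\sigma_x(B(\varphi(\xi),\delta))\to1$ along $\Gamma_\xi$ for each $\delta>0$. If $\varphi$ is continuous, this holds whenever $B(x)$ shrinks to $\xi$. The remaining claims follow.
\end{proof}

The following proposition transfers the boundedness to the sequence spaces. It does not require $p>1$.

\begin{proposition}\label{pr:transfer}
Let $\varphi$ induce a bounded composition operator, and let $\Phi$ be adapted to $\varphi$. If $s'<1$, then $\|c\circ\Phi\|_\J\lesssim\|c\|_{\J'}$ for all sequences $c$ on $X'$. If $s'=1$ and $q=\infty$, then $\Phi$ has bounded multiplicity.
\end{proposition}

\begin{proof}
Fix $\Lambda$ so that the good pairs have probability at least $1/2$ for every $x$. For $y\in X'$, cover $\Lambda B(y)$ by a bounded number of balls $B_{y,i}$ of radius $r_y/(4\Lambda)$ centered in $\Lambda B(y)$. Let $\psi_{y,i}$ be bumps on $y$ that equal $1$ on $B_{y,i}$ and vanish outside $2B_{y,i}$. For a finitely supported $c\ge0$ and independent random signs $\varepsilon_{y,i}$, put
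\[
 f=\sum_yc(y)\sum_i\varepsilon_{y,i}\psi_{y,i}.
\]
If $s'<1$, Proposition \ref{pr:basic}(iii) gives $\|f\|_{\F'}\lesssim\|c\|_{\J'}$ for every choice of signs.

Let $(\xi,\zeta)$ be good for $x$, and let $y=\Phi(x)$. For some $i$ we have $\psi_{y,i}(\varphi(\xi))=1$ and $\psi_{y,i}(\varphi(\zeta))=0$. Reversing $\varepsilon_{y,i}$ changes $f(\varphi(\xi))-f(\varphi(\zeta))$ by $2c(y)$. Hence
\begin{equation}\label{eq:flip}
 |f(\varphi(\xi))-f(\varphi(\zeta))|\ge c(\Phi(x))
\end{equation}
for at least half of the choices of signs. The expected $\PP_x$-measure of the pairs satisfying \eqref{eq:flip} is thus at least $1/4$. Therefore $\omega:=\omega^{1/8}_{f\circ\varphi}$ satisfies $\omega(x)\ge c(\Phi(x))$ with probability at least $1/8$, for each $x$.

Let $\rho=\min(p,q)$. Minkowski's inequality in $L^{p/\rho}(\ell^{q/\rho})$ and Proposition \ref{pr:basic}(i) now give
\[
 \|c\circ\Phi\|_\J^\rho\le8\big\|(\mathbb E\,\omega^\rho)^{1/\rho}\big\|_\J^\rho\le8\,\mathbb E\|\omega\|_\J^\rho\lesssim\mathbb E\|f\|_{\F'}^\rho\lesssim\|c\|_{\J'}^\rho .
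\]
Monotone convergence removes the restriction on the support. If $s'=1$ and $q=\infty$, take $c=\chi_{\{y\}}$. Then $\|f\|_{\F'}\lesssim1$, and the same argument together with Lemma \ref{le:J}(iii) gives $\#\Phi^{-1}(y)\lesssim1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $0<s\le1$, $0<s'<1$, $p=Q/s=Q'/s'>1$ and $0<q\le\infty$. For a Borel map $\varphi\colon Z\to Z'$ that is not almost everywhere constant, the following are equivalent.
\begin{enumerate}
\item[(a)] $\varphi$ induces a bounded composition operator from $\dot M^{s'}_{p,q}(Z')$ to $\dot M^s_{p,q}(Z)$.
\item[(b)] $\varphi$ is the boundary map of a regular map $\Phi\colon X\to X'$ that satisfies the Carleson condition for $(p,q)$.
\end{enumerate}
The implication from \textup{(b)} to \textup{(a)} holds for all $p>0$ and $0<s,s'\le1$.
\end{theorem}

\begin{proof}
Assume (a). The map $\Phi$ of Proposition \ref{pr:extension} has boundary map $\varphi$, and it is Lipschitz by Lemma \ref{le:adapted}. By Propositions \ref{pr:transfer} and \ref{pr:seq}, it has bounded multiplicity and satisfies the Carleson condition.

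Assume (b), and let $f\in\F'$. If $\Phi$ is $L$-Lipschitz, then $|d(m_f\circ\Phi)|\le L\,w\circ\Phi$, where $w(y)=\max_{d_{X'}(z,y)\le L}|dm_f|(z)$. Propositions \ref{pr:basic} and \ref{pr:seq} and Lemma \ref{le:J}(ii) give
\begin{equation}\label{eq:suff}
 \|\Tr(m_f\circ\Phi)\|_\F\lesssim\|w\circ\Phi\|_\J\lesssim\|w\|_{\J'}\lesssim\|f\|_{\F'} .
\end{equation}
If $f$ is continuous, then $\Tr(m_f\circ\Phi)=f\circ\varphi$ almost everywhere.
\end{proof}

The map in (b) is essentially unique, so the criterion can be checked on the explicit map of Proposition \ref{pr:extension}.

\begin{proposition}\label{pr:unique}
A regular map with boundary map $\varphi$ is adapted to $\varphi$. In particular, two regular maps with the same boundary map are at bounded distance from each other.
\end{proposition}

\begin{proof}
Fix $P>\max(1,Q,Q')$. Let $f$ be a function on $Z'$ given by Corollary \ref{co:cutoff} for the indices $s'=Q'/P$ and $p=q=P$, and let $v=m_f\circ\Phi$. As in \eqref{eq:suff}, $\|dv\|_{\ell^P}\lesssim N^{1/P-1}$.

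Let $\lambda$ be a probability measure on $B(x)$ such that $\Tr v=f\circ\varphi$ holds $\lambda$-almost everywhere and $\lambda(B(y))\lesssim(r_y/r_x)^\beta$ for $|y|\ge|x|$, where $\beta>0$ is fixed. Then \eqref{eq:telescope}, applied to $v$, gives
\begin{equation}\label{eq:morrey}
\begin{split}
 \int|f\circ\varphi-m_f(\Phi(x))|\,d\lambda&\le\sum_{n\ge|x|}\Big(\sum_{y\in X_n}|dv|(y)^P\lambda(B(y))\Big)^{1/P}\\
 &\lesssim\|dv\|_{\ell^P}\lesssim N^{1/P-1}.
\end{split}
\end{equation}

We use this with the normalized measure $\mu$ on $B(x)$. First choose $f=1$ on $B(\Phi(x))$ and $f=0$ outside $2^NB(\Phi(x))$. Then $m_f(\Phi(x))=1$, so $\sigma_x(Z'\setminus2^NB(\Phi(x)))\lesssim N^{1/P-1}$. Next fix $\delta>0$ so small that balls of radius $\delta r_y$ have measure less than $\mu'_y/2$ for all $y\in X'$. Choose $f=1$ on $B(\eta,2^{-N}\delta r_{\Phi(x)})$ and $f=0$ outside $B(\eta,\delta r_{\Phi(x)})$. Then $m_f(\Phi(x))=0$, so the smaller ball has $\sigma_x$-measure $\lesssim N^{1/P-1}$. This proves \eqref{eq:adapted}. The last claim follows from Lemma \ref{le:adapted}.
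\end{proof}

\begin{remark}\label{re:main}
(i) In the range of Theorem \ref{th:main}, boundedness for one set of indices with $q>p$ implies boundedness whenever $q\ge p$. Likewise, boundedness for one set with $q<p$ implies boundedness whenever $q\le p$. The two Carleson conditions differ. For the inclusion $\R\subset\R^2$ we have $[\Phi(X)]<\infty$ but $[X]=\infty$, so $(C_+)$ holds and $(C_-)$ fails.

(ii) The theorem is false for $p\le1$. Let $Z=Z'$ be the middle-third Cantor set, let $Q<p=q\le1$, and let $\varphi$ take distinct values $\eta_1$ and $\eta_2$ on the two halves of $Z$. For continuous $f$,
\[
 \|f\circ\varphi\|_\F\lesssim|f(\eta_1)-f(\eta_2)|\lesssim\|dm_f\|_{\ell^1}\le\|dm_f\|_{\ell^p}\lesssim\|f\|_{\F'}.
\]
The measures $\sigma_x$ have atoms, so (b) fails by Proposition \ref{pr:unique}.

(iii) Let $s'=1$, $q=\infty$ and $p>1$. Then (b) implies (a), and by Propositions \ref{pr:extension} and \ref{pr:transfer}, (a) implies that $\varphi$ is the boundary map of a regular map. We do not know whether $(C_+)$ is necessary for all maps at this endpoint. For quasisymmetric maps it is, as we show next.
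\end{remark}

\section{Quasisymmetric invariance}\label{se:qs}

Let $\varphi\colon Z\to Z'$ be a quasisymmetric homeomorphism, with pullback measure $\nu(E)=\mu'(\varphi(E))$. We write $\nu\in A_\infty(\mu)$ if for each $\varepsilon>0$ there is $\delta>0$ such that $\nu(E)\le\varepsilon\nu(B)$ whenever $B$ is a ball and $E\subset B$ is a Borel set with $\mu(E)\le\delta\mu(B)$.

We recall some standard facts; see \cite[Chapter 10]{H}, \cite[Theorem 7.2.1]{BuS} and \cite[Section 5]{BSS}. The image of a ball under $\varphi$ or $\varphi^{-1}$ lies between two concentric balls of comparable radii, and $\nu$ is doubling. Let $\Phi(x)$ be a vertex of maximal level whose ball contains $\varphi(B(x))$. Then $\Phi$ is a quasi-isometry, and for a fixed $\kappa$,
\[
 \varphi(B(x))\subset B(\Phi(x))\subset\varphi(\kappa B(x)),\qquad r_{\Phi(x)}\approx\diam\varphi(B(x)).
\]
In particular, $\Phi$ is regular with boundary map $\varphi$, and so it is adapted to $\varphi$. Moreover $\mu'_{\Phi(x)}\approx\nu(B(x))$, whence $[\Phi(S)]\approx[S]_\nu$ for all $S\subset X$. Since $S\subset\Phi^{-1}(\Phi(S))$ and $\Phi(\Phi^{-1}(T))\subset T$, it follows that
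\begin{equation}\label{eq:Cqs}
\begin{split}
 (C_+)&\iff[S]_\nu\lesssim[S]_\mu\ \text{ for all }S\subset X,\\
 (C_-)&\iff[S]_\mu\lesssim[S]_\nu\ \text{ for all }S\subset X.
\end{split}
\end{equation}
The link between Carleson families and $A_\infty$ is well known (compare \cite{AZ,M}). We include a proof that covers possibly singular measures.

\begin{lemma}\label{le:Ainfty}
For doubling measures $\mu$ and $\nu$ on $Z$, the following are equivalent: $\nu\in A_\infty(\mu)$; $\mu\in A_\infty(\nu)$; $[S]_\nu\lesssim[S]_\mu$ for all $S$; $[S]_\mu\lesssim[S]_\nu$ for all $S$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that the third condition implies the first, and that the first implies the fourth. Write $\nu_x=\nu(B(x))$.

Assume the third condition. Fix a ball $B$ of radius $r$, with $r\le1$ if $Z$ is bounded, and put $G=\sup_{B(x)\subset5B}(\nu_x/\mu_x)\chi_x$. Lemma \ref{le:sparse} gives $\int G\,d\mu\lesssim\nu(B)$. Choose $n_0$ with $r\le2^{-n_0}<2r$. For a fixed $C$, the vertices of level $n_0$ whose balls meet $B$ satisfy $\nu_x/\mu_x\le\tau_0:=C\nu(B)/\mu(B)$. For every $N>1$ there is $\tau\in[\tau_0,N\tau_0]$ with
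\[
 \tau\mu(\{G>\tau\})\lesssim\nu(B)/\log N .
\]

Let $U\subset B$ be open with $\mu(U)\le\delta\mu(B)$. For $\xi\in U$, descend level by level in $\Gamma_\xi$, starting from level $n_0$. Stop at the first vertex $x$ with $B(x)\subset U$ or $\nu_x/\mu_x>\tau$. By doubling, $\nu_x\lesssim\tau\mu_x$ for this vertex, and $B(x)\subset U\cup\{G>\tau\}$. The $5r$-covering lemma now yields
\[
 \nu(U)\lesssim\tau\mu(U)+\tau\mu(\{G>\tau\})\lesssim\big(N\delta+1/\log N\big)\nu(B).
\]
Choose $N$ large and then $\delta$ small. By outer regularity, $\nu\in A_\infty(\mu)$.

Assume next that $\nu\in A_\infty(\mu)$. Lemma \ref{le:sets}, applied to $\nu$, provides sets $E_x\subset B(x)$ with $\nu(E_x)\ge\nu_x/2$ and $\sum_{x\in S}\chi_{E_x}\lesssim[S]_\nu$. Then $\mu(E_x)\gtrsim\mu_x$, and integration with respect to $\mu$ gives $[S]_\mu\lesssim[S]_\nu$.
\end{proof}

For $s'=1$ the random sums of bumps are not available as test functions. We replace them by a Lipschitz function that oscillates at every scale.

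\begin{lemma}\label{le:osc}
Let $B'\subset Z'$ be a ball of radius $R$, with $R\le1$ if $Z'$ is bounded. There is a $17$-Lipschitz function $h$, vanishing outside $2B'$, whose oscillation on $B(\eta,r)$ is $\gtrsim r$ for all $\eta\in B'$ and $0<r\le R$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1/4]$, depending only on $Z'$, such that each ball $B(\eta,\rho)$ with $\rho\le R$ contains a point at distance at least $\theta\rho$ from $\eta$. Put $\rho_n=(\theta/8)^nR$ and $h_0=0$.

Given $h_{n-1}$, take a maximal $2\rho_n$-separated subset of $B'$. For each of its points $\eta$ such that $h_{n-1}$ has oscillation less than $\theta\rho_n$ on $B(\eta,\rho_n)$, replace $h_{n-1}$ on that ball by
\[
 \max\big\{h_{n-1},\ h_{n-1}(\eta)+\rho_n/2-d'(\cdot,\eta)\big\}.
\]
Call the resulting function $h_n$. The change is at most $\rho_n$, and it takes place inside the balls $B(\eta,3\rho_n/4)$. By induction, $h_n$ is therefore $1$-Lipschitz on pairs of points at distance at most $\rho_n/4$. Its oscillation is at least $\theta\rho_n$ on every ball $B(\eta,\rho_n)$ of the net.

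The limit $h$ satisfies $|h-h_n|\le2\rho_{n+1}=\theta\rho_n/4$. So its oscillation on these balls is at least $\theta\rho_n/2$, which gives the lower bound. For two points at distance $\ell>0$, take the least $n\ge0$ with $\ell>\rho_{n+1}/4$. The values of $h$ at these points differ by at most $\ell+4\rho_{n+1}\le17\ell$.
\end{proof}

\begin{theorem}\label{th:qs}
Let $0<s,s'\le1$, $p=Q/s=Q'/s'$ and $0<q\le\infty$, and suppose that $s'<1$ or $q=\infty$. A quasisymmetric homeomorphism $\varphi\colon Z\to Z'$ induces a bounded composition operator if and only if
\begin{equation}\label{eq:criterion}
 q=p\qquad\text{or}\qquad\nu\in A_\infty(\mu).
\end{equation}
In that case $\varphi^{-1}$ also induces a bounded composition operator. If $\nu\in A_\infty(\mu)$, then $f\mapsto f\circ\varphi$ is an isomorphism of all of $\F'$ onto $\F$.
\end{theorem}

\begin{proof}
By \eqref{eq:Cqs} and Lemma \ref{le:Ainfty}, condition \eqref{eq:criterion} is the Carleson condition for $\Phi$, and it passes from $\varphi$ to $\varphi^{-1}$. Hence it is sufficient for both maps, by the last statement of Theorem \ref{th:main}.

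If $\nu\in A_\infty(\mu)$, then $\varphi$ and $\varphi^{-1}$ preserve null sets. For any $f\in\F'$ we have $\Tr m_f=f$ at the points of approximate continuity of $f$, and $\Phi(\Gamma_\xi)\subset\Gamma_{\varphi(\xi)}$. Thus $\Tr(m_f\circ\Phi)=f\circ\varphi$ almost everywhere, and \eqref{eq:suff} applies. The same holds for $\varphi^{-1}$.

For $s'<1$, necessity follows from Propositions \ref{pr:transfer} and \ref{pr:seq}. It remains to prove $(C_+)$ when $s'=1$ and $q=\infty$, so that $p=Q'$. Let $B'$ and $h$ be as in Lemma \ref{le:osc}. The functions $g_k=17\chi_{2B'}$ are admissible for $h$, so $\|h\|_{\F'}^p\lesssim\mu'(B')$.

Let $B(\Phi(x))\subset B'$. The set $\varphi(\frac12B(x))$ contains a ball of radius $\approx r_{\Phi(x)}$ centered in $B'$. Hence it contains two points at which the values of $h$ differ by at least $c\,r_{\Phi(x)}$. Since $h$ is Lipschitz and $\varphi$ is quasisymmetric, there is a fixed $\delta\in(0,1/2)$ such that $h\circ\varphi$ varies by at most $c\,r_{\Phi(x)}/4$ on the balls of radius $\delta r_x$ around their preimages. So $\omega^\alpha_{h\circ\varphi}(x)\gtrsim r_{\Phi(x)}$ for a fixed $\alpha$.

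Put $a(x)=\mu'_{\Phi(x)}\approx r_{\Phi(x)}^p$ for these $x$, and $a(x)=0$ otherwise. By Proposition \ref{pr:basic}(i),
\[
 N_\infty(a)\lesssim\|h\circ\varphi\|_\F^p\lesssim\mu'(B').
\]
Lemma \ref{le:sparse} gives $\sum_Sa\lesssim[S]\mu'(B')$ for every $S\subset X$, which proves $(C_+)$.
\end{proof}

\begin{remark}
For each $Q\ge1$, the line with the metric $|\xi-\zeta|^{1/Q}$ is connected and $Q$-regular. It has singular quasisymmetric self-maps \cite{BA}. By Theorem \ref{th:qs}, these do not induce bounded operators on $\dot M^s_{Q/s,q}$ for any $0<s<1$ and $q\ne Q/s$, nor on $\dot M^1_{Q,\infty}$.
\end{remark}

\section{Homeomorphisms}\label{se:homeo}

Recall that $Z'$ is \emph{linearly locally connected} if there is $L\ge1$ with the following property. Any two points of a ball $B$ lie in a continuum in $LB$, and any two points outside $B$ lie in a continuum outside $L^{-1}B$.

We need the classical converse of the extension theorem used in Section \ref{se:qs}; see \cite[Chapters 5 and 6]{BuS}. The filling $X$ is Gromov hyperbolic, with boundary $Z$ if $Z$ is bounded and $Z\cup\{\infty\}$ otherwise. A quasi-isometry $X\to X'$ induces a homeomorphism of the boundaries. If this homeomorphism maps $Z$ onto $Z'$, then it is quasisymmetric on $Z$.

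\begin{theorem}\label{th:homeo}
Let $p=Q/s=Q'/s'>1$, and suppose that either $0<s,s'<1$ and $0<q\le\infty$, or $0<s,s'\le1$ and $q=\infty$. For a homeomorphism $\varphi\colon Z\to Z'$ the following are equivalent.
\begin{enumerate}
\item[(a)] Both $\varphi$ and $\varphi^{-1}$ induce bounded composition operators.
\item[(b)] $\varphi$ is quasisymmetric, and $q=p$ or $\nu\in A_\infty(\mu)$.
\end{enumerate}
If $Z'$ is linearly locally connected, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\varphi$ induces a bounded composition operator.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem \ref{th:qs}, we only have to deduce quasisymmetry from (a), and from (c) under the extra assumption. In both cases let $\Phi$ be the map of Proposition \ref{pr:extension}. It is regular by Lemma \ref{le:adapted} and by Propositions \ref{pr:transfer} and \ref{pr:seq}.

Assume (a), and let $\Psi\colon X'\to X$ be the corresponding map for $\varphi^{-1}$. By the last statement of Proposition \ref{pr:extension}, the regular maps $\Psi\circ\Phi$ and $\Phi\circ\Psi$ have the identity as boundary map. By Proposition \ref{pr:unique} they are at bounded distance from the identity. Thus $\Phi$ is a quasi-isometry. It induces $\varphi$ on $Z$, so $\varphi$ is quasisymmetric.

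Assume (c), and let $Z'$ be linearly locally connected. We follow the capacity argument of \cite{KKSS}. Let $0<\tau=d(\xi,\xi_1)\le d(\xi,\xi_2)$, and put $\eta=\varphi(\xi)$ and $R_i=d'(\eta,\varphi(\xi_i))$. There is a point $\xi_3$ with
\[
 d(\xi_3,\xi_1)\gtrsim\tau\qquad\text{and}\qquad d'(\varphi(\xi_3),\eta)\gtrsim R_1 .
\]
In the unbounded case any sufficiently distant point will do, since both spaces are proper. In the bounded case one of three fixed distinct points will do. We thus obtain a continuum $E_1$ containing $\xi_1$ and $\xi_3$ whose image avoids $B(\eta,cR_1)$, and a continuum $E_2$ containing $\xi$ and $\xi_2$ whose image lies in $B(\eta,2LR_2)$.

Choose $x$ with $B(\xi,2\tau)\subset B(x)$ and $r_x\approx\tau$. Each $E_i$ carries a probability measure $\lambda_i$ on $B(x)$ with $\lambda_i(B(\zeta,r))\lesssim r/r_x$. To obtain it, push forward the normalized length on an interval $(0,c'\tau)$ by a Borel right inverse of the function $d(\cdot,\xi_1)$ on $E_1$, respectively $d(\cdot,\xi)$ on $E_2$.

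Suppose that $2^{N+1}LR_2\le cR_1$. Then the function $f$ in \eqref{eq:morrey} can be chosen so that $f\circ\varphi=0$ on $E_1$ and $f\circ\varphi=1$ on $E_2$. Since $\varphi$ is continuous, $\Tr(m_f\circ\Phi)=f\circ\varphi$ everywhere. Applying \eqref{eq:morrey} to $\lambda_1$ and $\lambda_2$, we get $1\lesssim N^{1/P-1}$. Hence $N$ is bounded, and so $R_1\lesssim R_2$. This says that $\varphi$ is weakly quasisymmetric. For maps between connected doubling spaces, weak quasisymmetry implies quasisymmetry \cite[Theorem 10.19]{H}.
\end{proof}

Some hypothesis is needed for (c). The map $t\mapsto(|t|,t|t|)$ is a homeomorphism of $[-1,1]$ onto a $1$-regular curve with a cusp, and it is not quasisymmetric. It is Lipschitz, and the preimage of a ball of radius $r$ is covered by two intervals of length $2r$. Sending $B(x)$ to a ball of comparable radius around $\varphi(\xi_x)$ therefore defines a regular map that satisfies $(C_+)$ and $(C_-)$. So the composition operator is bounded for all $q$.

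The real line is not linearly locally connected, but it can be treated directly. This gives the one-dimensional counterpart of the results of \cite{KYZ,KKSS} for $\R^d$, $d\ge2$.

\begin{corollary}
Let $0<s<1$ and $1/(1+s)<q\le\infty$, with $q\ne1/s$. A homeomorphism $\varphi$ of $\R$ induces a bounded composition operator on $\dot F^s_{1/s,q}(\R)$ if and only if it is locally absolutely continuous and $|\varphi'|$ is an $A_\infty$ weight.
\end{corollary}

\begin{proof}
An $A_\infty$ weight is doubling, so the stated condition implies quasisymmetry. By Theorem \ref{th:qs}, it is therefore enough to show that boundedness also implies quasisymmetry. Let $I_1,I_2,I_3$ be consecutive intervals of equal length, in either direction, and let $\eta$ be the common endpoint of $\varphi(I_1)$ and $\varphi(I_2)$. Up to endpoints, $\varphi(I_1)\subset B(\eta,|\varphi(I_1)|)$, while $\varphi(I_3)$ lies outside $B(\eta,|\varphi(I_2)|)$. Apply \eqref{eq:twoset} to a ball $B(x)$ of comparable length that contains the three intervals. This gives $|\varphi(I_2)|\lesssim|\varphi(I_1)|$, as required.
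\end{proof}

\end{document}
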